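\documentclass[aps,preprint]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\newcommand{\BR}{\mathcal{B}}

\begin{document}

\title{Discovery Reach for Tau Sneutrino Pairs with Collimated Cascade
Decays at Linear Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider tau sneutrino pairs decaying to $\tau^+\tau^-W^+W^-$ and missing
energy in $e^+e^-$ collisions at 3 TeV. A boosted sneutrino gives a collimated
$\tau W$ pair. For events with two such pairs we derive a lower bound on the
signal acceptance and, at leading power in the collinear expansion, an upper
bound on the tree-level background. At the three light benchmark points of
Ar\i{} and \c{C}ak\i r, at least 43\% of the signal survives while the
background falls from 770 ab to at most 3.4 ab. A $5\sigma$ discovery then
needs 67--270 fb$^{-1}$, about a tenth of what inclusive counting needs and
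less than the published luminosity for $3\sigma$. With 5 ab$^{-1}$ the
branching ratio reach improves from 0.34 to 0.13--0.15. A second selection,
which assumes a known collision energy, raises the mass reach from 0.99 to
1.28 TeV for a representative spectrum.
\end{abstract}
\maketitle

Supersymmetry assigns a scalar partner to each neutrino. If $R$-parity is
conserved and a chargino lies below the tau sneutrino, the cascade
$\tilde\nu_\tau\to\tau^-\tilde\chi_1^+$,
$\tilde\chi_1^+\to W^+\tilde\chi_1^0$ makes this neutral particle visible.
Its pair production rate at a lepton collider depends only on its mass. A
search can therefore be summarized by the region it covers in the plane of
mass and branching ratio.

Ar\i{} and \c{C}ak\i r \cite{AC} obtained this region for the Compact Linear
Collider (CLIC) at 3 TeV, and found that $3\sigma$ evidence at four benchmark
points needs 86--1118 fb$^{-1}$ with unpolarized beams. They listed inclusive
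background cross sections and remarked that cuts would help. We know of no
later improvement for this channel. Mizukoshi et al.\ \cite{MBBT} had
simulated a semileptonic channel at energies up to 500 GeV for a mass
measurement, using right-handed electrons to reduce backgrounds. The full CLIC
simulation of Ref.~\cite{Bat} concerns electron sneutrinos, whose rate is much
larger. Other studies treat $R$-parity violating decays \cite{Sahin} or direct
stau decays \cite{stau}.

Here we show that very little of the background resembles a pair of boosted
sneutrinos. To imitate one such sneutrino, a Standard Model particle must
undergo a collinear electroweak splitting. The splitting amplitudes and their
factorization are known \cite{CHT,CVW,DR}, as is the observation that $W$
emission makes a neutrino visible \cite{HK}. What is new is the pair of bounds
(\ref{eq:A}) and (\ref{eq:main}), their counterparts for heavy sneutrinos, and
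the resulting reach. We work at tree level, with narrow resonances, a fixed
collision energy, and perfectly identified $W$ bosons and tau jets. No
simulation is used.

Let $M$, $m_C$ and $m_N$ be the sneutrino, chargino and neutralino masses, and
let $m=m_W=80.4$ GeV. With beam energy $E=\sqrt s/2$, the sneutrino has
rapidity $\eta$ and velocity $v=\tanh\eta$, where $\cosh\eta=E/M$. For
$s\gg m_Z^2$,
\begin{equation}
\frac{d\sigma}{d\cos\theta}=\frac34\,\sigma_0v^3\sin^2\theta,\qquad
\sigma_0=\frac{\pi\alpha_2^2\,[1+(1-4s_w^2)^2]}{192\,c_w^4\,s}.
\end{equation}
We take $s_w^2=0.231$ and $\alpha_2=g^2/4\pi=1/(128s_w^2)$, so that
$\sigma_0=1.377$ fb at 3 TeV. The signal cross section is $\sigma_0v^3\BR^2$,
where $\BR$ is the branching ratio of the cascade.

Table~\ref{tab:1} lists the benchmark points of Ref.~\cite{AC}. Their coloured
states are too light to have escaped the LHC, and we use the points only for
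comparison. At point $\gamma$ the chargino decay is at the $W$ threshold, and
we take the $W$ to be at rest in the chargino frame. The backgrounds given in
Ref.~\cite{AC} are $\tau\tau WW$ (0.77 fb), $WWWW$ (1.45 fb), $WWZZ$ (1.16 fb)
and $WWZ$ (32.6 fb). We add $WWH$ (1.13 fb \cite{Bredt}) and $\nu\bar\nu HH$,
for which we take the upper value $\sigma_{HH}=1$ fb \cite{Cost}.

\begin{table}[t]
\caption{Benchmark inputs from Ref.~\cite{AC} (first four rows) and derived
quantities for unpolarized beams at 3 TeV. Masses and energies are in GeV,
angles in radians.\label{tab:1}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\alpha$ & $\beta$ & $\gamma$ & $\delta$\\ \hline
$M$ & 274.9 & 324.6 & 353.9 & 695.2\\
$m_C$ & 208.9 & 271.5 & 174.4 & 596.6\\
$m_N$ & 112.4 & 144.7 & 94.2 & 315.8\\
$\BR$ & 0.480 & 0.403 & 0.596 & 0.379\\ \hline
$\sigma_0v^3\BR^2$ (ab) & 301 & 208 & 449 & 138\\
$\rho$ & 3.06 & 3.30 & 6.76 & --\\
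range of $x$ & 0.142--0.616 & 0.098--0.667 & 0.117--0.456 & --\\
$\psi$ & 0.154 & 0.264 & 0.188 & --\\
$\theta_\tau$ & 0.58 & 0.57 & 0.90 & --\\
$E_+$ & 628 & 445 & 1120 & --\\
$P_\nu$ & 0.0110 & 0.0113 & 0.0148 & --\\
$P_V$ & 0.0658 & 0.0672 & 0.0820 & --\\ \hline
selection & I & I & I & II\\
lower bound on $A$ & 0.56 & 0.43 & 0.64 & 0.66\\
upper bound on $\sigma_B$ (ab) & 2.3 & 2.4 & 3.4 & 83
\end{tabular}
\end{ruledtabular}
\end{table}

We require two hadronic $W$ bosons, with momenta $w_i$, and two hadronic taus
of opposite charge. This multiplies every rate by
$\epsilon=(0.674\times0.648)^2=0.19$, a factor left out of the cross sections
below. A tau of momentum $k_i$ is treated as massless and gives a jet of
momentum $h_i=z_ik_i$.

For a left-handed tau decaying to a hadronic system of squared mass
$rm_\tau^2$ and analysing power $\kappa$, one has $z=[1+r+(1-r)\xi]/2$, where
$\xi\in[-1,1]$ has density $(1-\kappa\xi)/2$ \cite{BHM}. We model the $\pi$,
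$\rho$ and heavier modes by $(r,\kappa)=(0,1)$, $(0.19,0.45)$ and $(0.5,0)$,
with weights 0.18, 0.40 and 0.42. Integration gives
\begin{equation}
\langle-\ln z\rangle=0.69,\qquad
T(a)\equiv\langle\max(0,1-a/z)\rangle=1-1.50a+0.36a\ln a-0.18a^2
\label{eq:z}
\end{equation}
for $a<0.19$. The background taus that enter the calculation come from $W$
vertices and are left-handed. A right-handed admixture in the signal would
harden $z$ and only increase the acceptance.

The $W$ has rapidity $\eta_*$ in the chargino frame, with
$\cosh\eta_*=(m_C^2+m^2-m_N^2)/(2mm_C)$. The tau has energy
$(M^2-m_C^2)/(2m_C)$ in that frame. This gives a cascade edge of the usual kind
\cite{edge},
\begin{equation}
2h_i\cdot w_i\le\rho m^2,\qquad
\rho=\frac{M^2-m_C^2}{m\,m_C}\,e^{\eta_*}.
\label{eq:rho}
\end{equation}
With $x_i=w_i^0/E$ and $p_0=E/30=50$ GeV, selection I consists of three cuts.
\begin{itemize}
\item[(a)] Both $W$ bosons have $0.09\le x_i\le0.7$ and $|\cos\theta|\le0.8$,
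and they are back to back within 0.55 rad.
\item[(b)] Both tau jets have energy above $p_0$, and their invariant mass
$m_{hh}$ exceeds $2p_0$.
\item[(c)] The tau jets can be paired with the $W$ bosons so that each pair
has opening angle below 1.1 rad and satisfies Eq.~(\ref{eq:rho}).
\end{itemize}

We first bound the signal acceptance $A$, without any high-energy expansion.
The chargino has rapidity $\ln(M/m_C)$ in the sneutrino frame, so the $W$
rapidity there is at most $\eta_W=\eta_*+\ln(M/m_C)$. When $\eta_W<\eta$, the
$W$ energy in the laboratory lies between $m\cosh(\eta\mp\eta_W)$, and its
angle to the sneutrino is at most $\psi$, where
$\sin\psi=\sinh\eta_W/\sinh\eta$. Table~\ref{tab:1} shows that the energy and
back-to-back conditions in (a) always hold at points $\alpha$, $\beta$ and
$\gamma$. The polar angle condition holds whenever the sneutrino has
$|\cos\theta|\le c=\cos(\arccos0.8+\psi)$, which has probability $(3c-c^3)/2$.

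Each scalar decays isotropically and independently of the rest of the event.
The tau momentum $k_\parallel$ along its parent's direction is thus uniform on
$[-E_-,E_+]$, and
\begin{equation}
E_\pm=\frac E2(1\pm v)\Big(1-\frac{m_C^2}{M^2}\Big),\qquad
k^0=vk_\parallel+\frac{M^2-m_C^2}{2E}.
\end{equation}
The condition $h_\parallel=zk_\parallel>p_0$ therefore has probability
$(1+v)T(p_0/E_+)/2$ on each side. Suppose that it holds on both. The parents
move in opposite directions, so the Cauchy--Schwarz inequality gives
$m_{hh}^2\ge4h_{1\parallel}h_{2\parallel}>4p_0^2$, and (b) follows. Each tau
also lies within an angle $\theta_\tau$ of its parent, where
$1/\cos\theta_\tau=v+(M^2-m_C^2)/(2Ep_0)$. Since $\theta_\tau+\psi<1.1$ at the
three points, (c) follows too. Hence
\begin{equation}
A\ge\frac{3c-c^3}{2}\left[\frac{1+v}{2}\,T\Big(\frac{p_0}{E_+}\Big)\right]^2 .
\label{eq:A}
\end{equation}
This bound holds for any chargino polarization and couplings.

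For the background we let $E\to\infty$ with $\rho\ge1$ and $p_0/E$ fixed. The
cuts then confine each tau to an angle $O(m/E)$ around its hadronic $W$. If the
tau comes from $W\to\tau\nu$, that $W$ is energetic and lies within a similar
angle of the tau. An accepted event thus consists of two collinear clusters of
bounded mass.

We use the following result \cite{CHT,CVW,DR}. Up to terms suppressed by powers
of $m/E$, a tree amplitude with such clusters equals the on-shell amplitude for
producing their parents, times a propagator and a splitting amplitude for each,
summed over the possible parents. A parent $X$ of squared mass $q_Xm^2$ gives a
cluster of squared mass $qm^2$ with probability
\begin{equation}
dP_X=\frac{\alpha_2}{4\pi}\,\frac{N_X}{(q-q_X)^2}\,dq\,dx .
\label{eq:dP}
\end{equation}
Here $x$ is the energy fraction of the hadronic $W$, and $g^2m^2N_X$ is the
squared splitting amplitude summed over final polarizations.

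A doubly charged cluster has no Standard Model parent and is power suppressed.
For neutral clusters the leading hard final states are $\nu_\tau\bar\nu_\tau$,
two transverse neutral gauge bosons, and $Z_LH$. Their unpolarized cross
sections for $|\cos\theta|\le c_0=0.8$ are
\begin{gather}
\sigma_\nu=\frac{3c_0+c_0^3}{2}\,\sigma_0=2.01~\mathrm{fb},\qquad
\sigma_{ZH}=\frac{3c_0-c_0^3}{2}\,\sigma_0=1.30~\mathrm{fb},\nonumber\\
\sigma_T=\frac{\pi\alpha_2^2}{16s}\Big[\ln\frac{1+c_0}{1-c_0}-c_0\Big]
=13.58~\mathrm{fb}.
\end{gather}
The last is the left-handed part of the QED result for
$e^+e^-\to\gamma\gamma$, with $e$ replaced by $g/2$. The actual couplings are
restored below. Parents of different helicity do not interfere once the
azimuth of each cluster is integrated.

The splitting amplitudes follow from the light-cone rules of Ref.~\cite{CHT},
in which a longitudinal boson is a Goldstone boson plus a polarization vector
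of order $m/E$. Put $\bar x=1-x$ and $u=x\bar x$. The physical regions are
$xq\ge1$ for $\nu\to\tau W$ and $uq\ge1$ for a splitting into $W^+W^-$. The
neutrino and the helicity-zero parents give
\begin{align}
N_\nu&=q\,\frac{1+\bar x^2}{x}-1,\label{eq:Nnu}\\
N_H&=(q-q_H)\Big(\frac1u-2\Big)+3-q_H+\frac{q_H^2}{4},\label{eq:NH}\\
N_{Z_L}&=(q-q_Z)\Big(\frac1u-2\Big)+2q_Z-8
+(1-4u)\Big(3-q_Z+\frac{q_Z^2}{4}\Big),\label{eq:NZ}
\end{align}
with $q_Z=1.286$ and $q_H=2.42$. For a transverse parent, the four $W$
polarization channels give
\begin{equation}
N_{TT}=\frac{4(uq-1)(1-u)^2}{u^2},\quad N_{LT}=\frac4{x^2},\quad
N_{TL}=\frac4{\bar x^2},\quad N_{LL}=2(uq-1).
\label{eq:NT}
\end{equation}
The corresponding amplitudes carry a further factor $s_w$ for a photon and
$c_w(1-\zeta q_Z/2)$ for a $Z$, where $\zeta=0,x,\bar x,1$ in the four
channels.

As a check, regard the parent masses as free and set $q=q_X$. Then
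Eq.~(\ref{eq:NH}) becomes the familiar $H\to WW$ matrix element. After
averaging over $x$ and using $c_w^2=1/q_Z$, the transverse and longitudinal $Z$
both give $(q_Z-4)(q_Z^2+20q_Z+12)/(12q_Z)$. They agree, as rotational
invariance requires, and reproduce the width of a heavy vector boson into $WW$.

Photon and $Z$ parents must be added coherently. Relative to the normalization
of $\sigma_T$, each cluster amplitude is multiplied by
\begin{equation}
F_L=2s_w^2+(1-2s_w^2)\,G,\qquad F_R=2s_w^2(1-G),\qquad
G=\frac{q\,(1-\zeta q_Z/2)}{q-q_Z},
\end{equation}
for left- and right-handed electrons. Since $q\ge4$, we have $0.35<G<1.48$.
Hence $F_R^4<0.01$ and $0<F_L\le F(q)\equiv1+0.692/(q-q_Z)$. The four terms in
Eq.~(\ref{eq:NT}) add up to $2q(2/u-4+3u)-6$, so the splitting probability is
at most
\begin{equation}
d\bar P=\frac{\alpha_2}{2\pi}\,F(q)^2\Big(\frac2u-4+3u\Big)\frac{dq}{q}\,dx .
\label{eq:bar}
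\end{equation}

The same measure bounds the helicity-zero parents. The terms after the first
in Eq.~(\ref{eq:NZ}) have a negative sum, and $F^2\ge q/(q-q_Z)$. In
Eq.~(\ref{eq:NH}) the constant is below 2.05, and $1/u-2\ge2$. Therefore, for
$q\ge4$,
\begin{equation}
dP_{Z_L}\le\frac14\,d\bar P,\qquad
dP_H\le\frac{q\,(q-q_H+1.03)}{4(q-q_H)^2}\,d\bar P\le1.05\,d\bar P .
\label{eq:scalar}
\end{equation}

We now integrate, keeping only the window in $x$ and the edge cut
(\ref{eq:rho}). Dropping the cuts on the tau energies can only increase the
result. For $\nu\to\tau W$ we have $2k\cdot w=(q-1)m^2$, so
$1/x\le q\le1+\rho/z$ and $\int dq/q\le\ln(1+x\rho)-\ln z$. Over
$0.09\le x\le0.7$, the weight $(1+\bar x^2)/x$ has integral below 3.13 and mean
$x$ below 0.28. By Jensen's inequality the probability is at most
\begin{equation}
P_\nu=3.13\,\frac{\alpha_2}{4\pi}\,\big[\ln(1+0.28\rho)+0.69\big].
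\label{eq:Pnu}
\end{equation}

For a $W^+W^-$ cluster let $\omega$ be the relative rapidity of the two
bosons, so that $q=e^\omega(1+e^{-\omega})^2$. In the rest frame of the
leptonic $W$, let $\vartheta$ be the angle between the tau and the hadronic
$W$, and put $t=(1-\cos\vartheta)/2$. Then
\begin{equation}
2k\cdot w=m^2\big[te^\omega+(1-t)e^{-\omega}\big]\ge m^2te^\omega .
\end{equation}
The edge cut implies $e^\omega\le\rho/(zt)$. Since $q$ increases with $\omega$,
it is bounded by a decreasing function of $t$, which we call $q_{\max}$, and
\begin{equation}
\ln q_{\max}\le\ln\frac{\rho}{zt}+\frac{2t}{\rho}.
\end{equation}

Whatever the spin state of the $W$, the density of $t$ is a mixture of $3t^2$,
$6t(1-t)$ and $3(1-t)^2$. The last has the largest cumulative distribution and
so maximizes the average of any decreasing function. For it,
$\langle-\ln t\rangle=11/6$ and $\langle t\rangle=1/4$. The other integrals
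needed are
\begin{equation}
\int_{0.09}^{0.7}\Big(\frac2u-4+3u\Big)dx<4.27,\qquad
\int_4^\infty(F^2-1)\,\frac{dq}{q}<0.443 .
\end{equation}
Since $0.69+11/6-\ln4+0.443=1.58$, the integral of Eq.~(\ref{eq:bar}) for a
given tau charge is at most
\begin{equation}
P_V=4.27\,\frac{\alpha_2}{2\pi}\Big[\ln\rho+1.58+\frac1{2\rho}\Big].
\label{eq:PV}
\end{equation}

It remains to add the channels. Two $WW$ clusters give opposite-sign taus in
two ways, each with weight $B_\tau^2$, where
$B_\tau=\mathrm{BR}(W\to\tau\nu)=0.114$. The two assignments of $Z_L$ and $H$
to the clusters interfere, which at most doubles their incoherent sum. By
Eq.~(\ref{eq:scalar}) they contribute at most $0.53P_V^2$ per hard event. An
on-shell Higgs boson decays to $WW^*$, with a given charge of the virtual $W$,
with probability 0.11. We let all these decays pass the cuts, in both $WWH$ and
$\nu\bar\nu HH$. Finally, cut (b) removes $Z\to\tau\tau$, and with it $WWZ$ and
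$WWZZ$. Cut (a) forces the mass recoiling against the $W$ pair above 690 GeV,
which removes $WWH$ with $H\to\tau\tau$. At leading power the background
therefore obeys
\begin{equation}
\sigma_B\le\sigma_\nu P_\nu^2+2B_\tau^2\Big[1.01\,\sigma_TP_V^2
+\sigma_{ZH}P_V\,(0.53P_V+0.028)+0.11^2\,\sigma_{HH}\Big].
\label{eq:main}
\end{equation}

This is our main result. At points $\alpha$, $\beta$ and $\gamma$ it gives
2.3, 2.4 and 3.4 ab, over two hundred times less than the inclusive
$\tau\tau WW$ cross section alone. The largest term comes from four-$W$
production. All terms but the last fall as $1/s$, like the signal, so the
formula also applies at higher energies and to correspondingly heavier
sneutrinos.

At 3 TeV, Eq.~(\ref{eq:main}) is not a strict inequality, because we have not
calculated the power corrections. They are governed by the opening angle of a
cluster, $m\sqrt{uq-1}/(uE)$, which is 0.46 rad for the typical values $x=0.3$
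and $q=20$. Corrections of order one are possible. We have also omitted
misidentified jets and $Z$ bosons, higher-order processes, other supersymmetric
channels and beam radiation. Selection I makes no use of the missing momentum,
so the suppression does not rely on an exactly known collision energy. To show
how much these omissions can matter, we also give results with $\sigma_B$
multiplied by ten.

Heavier sneutrinos, such as that of point $\delta$, do not give collimated
pairs. For them we use selection II, which requires $m_{hh}>100$ GeV and a
missing four-momentum that is not a linear combination of $h_1$ and $h_2$. This
is a covariant form of the acoplanarity requirement of slepton searches
\cite{FF}. It involves no collinear expansion of the production amplitude, but
it does depend on knowing the initial state and on ideal resolution.
Beamstrahlung would weaken it, so the following numbers are more idealized than
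those for selection I.

The missing-momentum condition removes every process whose only neutrinos come
from the tau decays, including $\tau\tau WW$. The mass cut again removes
$Z\to\tau\tau$. There remain $WWWW$, with $4B_\tau^2\times1.45$ fb $=75.4$ ab,
and $WWH$ with $H\to WW^*$, with $2B_\tau^2\times0.22\times1.13$ fb $=6.5$ ab.
Adding 0.3 ab from $\nu\bar\nu HH$ gives $\sigma_B<83$ ab.

When $m_N>m_C/\sqrt2$ we can also impose $x_1+x_2<1$ without losing signal,
because
\begin{equation}
x_i\le\frac{m\cosh(\eta+\eta_W)}{M\cosh\eta}\le\frac{me^{\eta_*}}{m_C}
\le1-\frac{m_N^2}{m_C^2}.
\end{equation}
In a $W^+W^+W^-W^-$ event the four choices of the hadronic pair are equally
probable. They form two couples of complementary choices, and within each
couple the values of $x_1+x_2$ add up to 2. At most two choices can pass,
whatever the production amplitude. The four-$W$ term is thus halved, and
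$\sigma_B<45$ ab.

The signal passes the missing-momentum condition with probability one. With all
other directions fixed, one neutralino momentum ranges over a two-sphere in a
spacelike hyperplane, and at most two points of this sphere fail. At the $W$
threshold, where the sphere degenerates, failure requires exactly back-to-back
taus.

To treat the mass cut, evaluate $k_1\cdot k_2$ in the rest frame of one
sneutrino. This gives $m_{hh}^2=z_1z_2\mu^2UY$, where $\mu=(M^2-m_C^2)/M$. The
variables $U$ and $Y$ are independent and uniform on $[0,1]$ and $[Y_-,Y_+]$,
with $Y_\pm=e^{\pm2\eta}$. The probability that $UY<y$ is the concave function
$\Phi(y)=\langle\min(1,y/Y)\rangle$. For $y\le Y_+$,
\begin{equation}
\Phi(y)=\frac{y_1-Y_-+y\ln(Y_+/y_1)}{Y_+-Y_-},\qquad y_1=\max(y,Y_-).
\end{equation}
Both $z_i$ exceed 0.19 with probability 0.88, and under that condition
$\langle1/(z_1z_2)\rangle=3.71$. Jensen's inequality then gives
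\begin{equation}
A\ge0.88\left[1-\Phi\Big(\frac{3.71\,(100~\mathrm{GeV})^2}{\mu^2}\Big)\right].
\label{eq:A2}
\end{equation}

For luminosity $L$ the expected counts are $S=\epsilon LA\sigma_0v^3\BR^2$ and
$B=\epsilon L\sigma_B$. We set $A$ and $\sigma_B$ equal to their bounds and use
the median significance \cite{Cowan}
\begin{equation}
\mathcal Z=\sqrt{2\,[(S+B)\ln(1+S/B)-S]} .
\end{equation}
Where fewer than six events suffice we use the Poisson distribution directly.
A mean $S+B=n-0.3$ gives a median count $n$, and we demand
$B^n/n!<2.87\times10^{-7}$. At points $\alpha$, $\beta$ and $\gamma$ this holds
with $n=4,5,4$. All significances are statistical only and refer to a given
mass hypothesis.

With fully polarized $e_L^+e_R^-$ beams, the signal, $\sigma_\nu$ and
$\sigma_{ZH}$ are multiplied by 1.70. The coefficient 1.01 in
Eq.~(\ref{eq:main}) becomes 0.04, and $W$ fusion is absent. The background
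bounds fall to 0.72, 0.75 and 1.2 ab, and $n=3,4,3$ events suffice.

\begin{table}[t]
\caption{Required luminosity, and the smallest branching ratio discoverable
with 5 ab$^{-1}$, at 3 TeV. Beams are unpolarized unless stated.
``Inclusive'' means $A=1$ and $\sigma_B=0.77$ fb, with our signal cross
section, $\epsilon$ and significance.\label{tab:2}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\alpha$ & $\beta$ & $\gamma$ & $\delta$\\ \hline
$L$ for $3\sigma$ (fb$^{-1}$), Ref.~\cite{AC} & 191 & 443 & 86 & 1118\\ \hline
$L$ for $5\sigma$ (fb$^{-1}$), inclusive & 1260 & 2540 & 590 & 5700\\
\quad this work & 115 & 270 & 67 & 1750\\
\quad this work, $10\times\sigma_B$ & 280 & 760 & 150 & --\\
\quad this work, $e_L^+e_R^-$ & 50 & 130 & 29 & --\\ \hline
$\BR$ for $5\sigma$, inclusive & 0.33 & 0.34 & 0.34 & 0.39\\
\quad this work & 0.13 & 0.15 & 0.13 & 0.28\\
\quad this work, $10\times\sigma_B$ & 0.20 & 0.23 & 0.21 & --
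\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:2} gives the reach. Reference~\cite{AC} does not state its
efficiency, so we show both its published values and an inclusive count made
with our own conventions. Selection I needs 9 to 11 times less luminosity than
that count, and still over three times less with the tenfold background.
Selection II gains a factor of three at point $\delta$. The best polarized
values of Ref.~\cite{AC} at the light points, scaled to $5\sigma$, are 100, 233
and 44 fb$^{-1}$, against our 50, 130 and 29 fb$^{-1}$.

For larger masses consider the spectra $m_C=2M/3$, $m_N=M/2$, with the
5 ab$^{-1}$ of the CLIC staging scenario in Ref.~\cite{RR}. Here
$\sigma_B<45$ ab and Eq.~(\ref{eq:A2}) gives $A>0.81$. At $M=0.8$, 1.0 and
1.2 TeV, the smallest discoverable branching ratios are 0.24, 0.29 and 0.40.
The inclusive values are 0.42, 0.51 and 0.70. For $\BR=0.5$ the mass reach
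rises from 0.99 to 1.28 TeV.

To conclude, the leading-power background to a boosted tau sneutrino pair at
3 TeV is a few attobarns, and about half of the signal survives the cuts that
achieve this. At the light benchmark points four or five events would make a
discovery, and the full data set would be sensitive to branching ratios of
13--15\%. A simulation with complete matrix elements, the luminosity spectrum
and detector response is needed to fix the corrections to these parton-level
results.

\end{document}
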